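\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Metric Dimension Parameterized by Max Leaf Number,\\
without Integer Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{metric dimension} of a graph is the least number of landmark
vertices needed to identify every vertex by its distances to them. We give a
short, self-contained proof of Eppstein's theorem that it can be computed in
linear time plus a function of the max leaf number~$\ell$. The proof applies
one elementary rule for eliminating a variable, over and over, and it lowers
the dependence on the parameter from $2^{O(\ell^6\log\ell)}$ to
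$2^{O(\ell\log\ell)}$.
\end{abstract}

\section{Introduction}

Many hard graph problems become fixed-parameter tractable when the input is
close to a tree. Problems that compare distances are often exceptions, because
a graph of simple shape can still encode large numbers in the lengths of its
paths. A standard example is the \emph{metric dimension}, introduced by
Slater~\cite{Sla} and by Harary and Melter~\cite{HarMel}.

\begin{definition}
A set $S$ of vertices is a \emph{locating set} if no two distinct vertices
$y,z$ satisfy $d(x,y)=d(x,z)$ for all $x\in S$. The members of $S$ are its
\emph{landmarks}. The smallest size of a locating set is the \emph{metric
dimension} of the graph.
\end{definition}

Computing this number is $\mathsf{W}[2]$-complete when parameterized by the
number itself~\cite{HarNic}. It is $\mathsf{NP}$-hard on graphs of constant
treewidth~\cite{LiPil}, and a recent preprint shows this already for treewidth
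two~\cite{Ben}. The situation is better for the following parameter, whose
systematic use goes back to Fellows et al.~\cite{Fel}.

\begin{definition}
For a connected graph, the \emph{max leaf number} is the largest $\ell$ such
that some spanning tree has $\ell$ leaves.
\end{definition}

Eppstein~\cite{Epp} showed how to compute the metric dimension of an
$n$-vertex graph with $b$ branches (defined below) in time
$O(n)+2^{O(b^3\log b)}\log n$, and deduced the bound
$O(n)+2^{O(\ell^6\log\ell)}\log n$. His proof, the only one we know of, draws
the pairs of vertices that a landmark fails to distinguish as line segments in
the plane. It cuts the branches into ``stems'' on which these drawings keep
their combinatorial structure, enumerates the orderings and parities of the
segment endpoints, and tests each choice for realizability by integer
programming in low dimension~\cite{Len}.

In this paper we prove the same theorem without the drawings, stems, orderings,
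or integer programs. We write down the definition of a locating set as a
formula, note that each of its inequalities needs only two variables, and
eliminate the variables one at a time. The resulting time bounds are
$O(n)+2^{O(b\log b)}$ and $O(n)+2^{O(\ell\log\ell)}$.

From Eppstein we keep the compression of branches to weighted edges, the use of
a few landmarks per branch as an upper bound, and the $45^\circ$ rotation of
the coordinates of a pair of vertices. The elimination rule is an easy special
case of Cooper's method for Presburger arithmetic~\cite{Coo}, and applying such
a rule separately to each disjunct is also standard~\cite{Wei}. The
inequalities we use are known as \emph{unit two-variable-per-inequality}
constraints, and their good behavior under elimination is well
known~\cite{Jaf}. Our contribution is the observation that the whole problem
can be written with these constraints (Lemma~\ref{lem:formula}). No cited
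result is needed in the proofs.

\section{Max leaf number, branches, and terminals}

Graphs are simple and given by adjacency lists, and operations on
$O(\log n)$-bit words take unit time. Except in Corollary~\ref{cor:branches},
$G$ is connected and has $n\ge2$ vertices. It is convenient to work with a
third parameter, which is bounded linearly by both $b$ and~$\ell$.

\begin{definition}
A \emph{junction} is a vertex whose degree is not two; if $G$ is a cycle, we
declare one arbitrary vertex to be a junction. A \emph{branch} is a path or
cycle that starts and ends at junctions and has no junction in its interior. A
\emph{terminal} is a junction or a neighbor of a junction. We write $b$ for the
number of branches and $s$ for the number of terminals.
\end{definition}

\begin{lemma}\label{lem:branches}
$s\le 4b$.
\end{lemma}

\begin{proof}
Every terminal is an endpoint of the first or last edge of some branch.
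\end{proof}

The next lemma is needed only to express the result in terms of $\ell$. Bounds
of this kind are usually derived from a theorem of Kleitman and
West~\cite{KleWes}, as in~\cite{Fel,Epp}, but a routine edge exchange suffices.

\begin{lemma}\label{lem:leaves}
$s\le 16\ell$.
\end{lemma}

\begin{proof}
A cycle has $s=3$, so assume that $G$ is not a cycle. Let $T$ be a spanning
tree with $\ell$ leaves, and measure distances in $T$. We claim that if $uv$ is
an edge outside $T$, then $u$ is within distance two of a junction of $T$.
Otherwise the path in $T$ from $u$ to $v$ begins with three vertices
$u,u_1,u_2$ of degree two in $T$. Replace the edge $u_1u_2$ by $uv$. In the new
spanning tree $u_1$ is a leaf. The only leaf that can be lost is $v$, and if
$v$ was a leaf then $u_2\ne v$, so $u_2$ becomes a leaf as well. Either way we
have more than $\ell$ leaves, a contradiction.

A junction of $G$ is either a junction of $T$ or an endpoint of an edge outside
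$T$. By the claim, every terminal of $G$ is therefore within distance three of
a junction of $T$. The tree $T$ has fewer than $2\ell$ branches, and each
contains at most eight such vertices.
\end{proof}

\section{Metric dimension}

We first describe a class of formulas from which variables are easy to
eliminate, and then show that it can express the failure of a set of landmarks.

\subsection{Simple formulas}

\begin{definition}
A \emph{term} is an expression $c$, $c+x$, or $c-x$, where $c$ is an integer
and $x$ is an integer variable. A \emph{simple formula} is a Boolean
combination of comparisons $t\le t'$ between terms. Its \emph{size} is the
number of comparisons in it, counted with repetition.
\end{definition}

If $\Phi$ is simple and $t$ is a term, then the formula $\Phi[x:=t]$ obtained
by substituting $t$ for $x$ is again simple, and has the same size.

\begin{lemma}\label{lem:eliminate}
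Given a simple formula $\Phi$ of size $m\ge1$ and a variable $x$, we can list
in polynomial time at most $2m$ terms $t_j$, not involving $x$, such that for
all values of the other variables
\[
  \exists x\;\Phi\quad\Longleftrightarrow\quad\bigvee_j\Phi[x:=t_j].
\]
\end{lemma}

\begin{proof}
Solve each comparison for $x$. Unless $x$ is absent or cancels, the result is
$x\le t$ or $x>t$ for a term $t$ not involving $x$. (If $x$ has coefficient
$\pm2$ after collecting, then no other variable occurs, so we can divide by two
and round.) List $t$ and $t+1$ for each of these thresholds $t$, or list just
$0$ if there are none.

Now fix the other variables, and cut the integers between $t$ and $t+1$ for
every threshold $t$. On each resulting interval the truth value of $\Phi$ is
constant, and each interval contains a listed value.
\end{proof}

\subsection{Undistinguished pairs}

Deleting the junctions from $G$ leaves a disjoint union of paths. These paths,
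together with the junctions viewed as one-vertex paths, will be called
\emph{pieces}. The pieces partition the vertices, and a path in $G$ can enter
or leave a piece only at one of its ends. The ends of the pieces are exactly
the terminals, so there are at most $s$ pieces. Number the vertices $1,\dots,n$
consecutively along one piece after another. From now on vertices are integers
and pieces are intervals.

\begin{lemma}\label{lem:formula}
Given the ends of the pieces, the distances between terminals, and $k\ge1$, we
can construct in time polynomial in $k$ and $s$ a simple formula
$\Psi(x_1,\dots,x_k,p,q)$ of size $O(ks^3)$ such that vertices $x_1,\dots,x_k$
fail to form a locating set if and only if $\exists p\,\exists q\;\Psi$.
\end{lemma}

\begin{proof}
Let $x$ lie in piece $I$ and $y$ in piece $J$. A shortest path from $x$ to $y$
either leaves $I$ through an end $a$ and enters $J$ through an end $a'$, or
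stays inside $I=J$. So $d(x,y)$ is the minimum of the at most four quantities
\[
  |x-a|+d(a,a')+|y-a'|
\]
and, when $I=J$, of $\max(x-y,\,y-x)$. Write $|x-a|$ as $x-a$ if $a$ is the
first vertex of $I$ and as $a-x$ otherwise, and treat $|y-a'|$ likewise. This
gives an expression $d_{IJ}(x,y)$ for the distance, built by $\min$ and $\max$
from at most six functions of the form $c\pm x\pm y$.

Vertices $x_1,\dots,x_k$ fail to form a locating set exactly when some integers
$y,z$ satisfy
\begin{equation}\label{eq:fail}
  y<z\ \wedge\ \bigwedge_{i=1}^{k}\ \bigvee_{\text{pieces }I,J,K}
  \Bigl(x_i\in I\,\wedge\,y\in J\,\wedge\,z\in K\,\wedge\,
  d_{IJ}(x_i,y)=d_{IK}(x_i,z)\Bigr).
\end{equation}
Split each equation into two inequalities, and unfold the minima and maxima by
rules such as $\min(f,g)\le h\Leftrightarrow(f\le h\vee g\le h)$. The equation
becomes a Boolean combination of $O(1)$ inequalities, each between a function
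$c\pm x_i\pm y$ and a function $c'\pm x_i\pm z$. In such an inequality, $x_i$
\emph{either cancels or doubles}. Thus \eqref{eq:fail} is a Boolean combination
of $O(ks^3)$ inequalities of two kinds:
\begin{enumerate}
\item[(a)] constant upper or lower bounds on one of $x_i$, $y$, $z$;
\item[(b)] inequalities $\pm y\pm z\le c+2\delta x_i$ with
  $\delta\in\{-1,0,1\}$. These include $y<z$.
\end{enumerate}

Every pair of integers $(y,z)$ can be written as
\[
  y=p-q,\qquad z=p+q+e
\]
with $p,q$ integers and $e\in\{0,1\}$: choose $e$ to have the parity of $y+z$
and solve $z+y=2p+e$ and $z-y=2q+e$. Make this substitution for a fixed $e$. An
inequality of kind~(a) now involves either $x_i$ alone or $p$ and $q$ alone,
with unit coefficients, so it is a comparison between terms. An inequality of
kind~(b) takes the form $\pm2r\le c'+2\delta x_i$, where $r$ is $p$ or $q$.
This is equivalent to $\pm r\le\lfloor c'/2\rfloor+\delta x_i$, which is also a
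comparison between terms. Let $\Psi$ be the disjunction of the two simple
formulas obtained for $e=0$ and $e=1$.
\end{proof}

\subsection{The algorithm}

\begin{lemma}\label{lem:bound}
The terminals form a locating set.
\end{lemma}

\begin{proof}
Suppose that $y$ and $z$ have the same distances to all terminals. A junction
$v$ nearest to $y$ is then also nearest to $z$, at the same distance $r$. If
$r=0$, then $y=v=z$. Otherwise, let $vw$ be the first edge of a shortest path
from $v$ to $y$. As $w$ is a terminal, $d(w,z)=d(w,y)=r-1$, so some shortest
path from $v$ to $z$ also begins with $vw$. By the choice of $v$, all interior
vertices of both paths have degree two. Having the same first edge and the same
length, the paths coincide, and $y=z$.
\end{proof}

\begin{theorem}\label{thm:main}
The metric dimension $\beta$ of a connected graph with $n$ vertices and $s$
terminals can be computed in time $O(n)+s^{O(\beta)}$, which is at most
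$O(n)+2^{O(s\log s)}$.
\end{theorem}

\begin{proof}
Every edge lies in a piece or joins two terminals, so we can find the pieces
and number the vertices in time $O(n+s^2)$. Replacing each piece that has two
distinct ends by an edge of the same length gives a weighted graph on the
terminals, in which we compute all distances in time $O(s^3)$.

For $k=1,2,\dots$ we test whether there are vertices $x_1,\dots,x_k$, not
necessarily distinct, that form a locating set. The first success occurs at
$k=\beta$, and $\beta\le s$ by Lemma~\ref{lem:bound}. Each test has two steps.

First, construct $\Psi$ by Lemma~\ref{lem:formula}, and use
Lemma~\ref{lem:eliminate} to eliminate $q$ and then $p$. Each elimination turns
size $m$ into size at most $2m^2$. Negate the result and add the conditions
$1\le x_i\le n$. We obtain a simple formula $\Phi(x_1,\dots,x_k)$ of size
$M=s^{O(1)}$ whose solutions are exactly the tuples that form locating sets.

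Second, decide recursively whether $\Phi$ is satisfiable. If it has no
variables, evaluate it. Otherwise choose a variable $x$. By
Lemma~\ref{lem:eliminate}, $\Phi$ is satisfiable if and only if one of at most
$2M$ formulas $\Phi[x:=t_j]$ is, and we test each of these separately. They
still have size $M$, and they have fewer variables. The recursion tree
therefore has depth at most $k$ and at most $(2M)^k=s^{O(k)}$ leaves.

The constants in $\Psi$ have magnitude $O(n)$, and each substitution increases
the largest magnitude by at most a constant factor. So all numbers have
$O(k+\log n)$ bits and fit into $O(k)$ words, and each node of the recursion
takes time $s^{O(1)}$. Summing over $k\le\beta$ gives the bound.
\end{proof}

\begin{corollary}\label{cor:branches}
For any graph with $n$ vertices and $b$ branches, the metric dimension can be
computed in time $O(n)+2^{O(b\log b)}$.
\end{corollary}

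\begin{proof}
For connected graphs, combine Theorem~\ref{thm:main} with
Lemma~\ref{lem:branches}. In general, distances between components are
infinite, so a landmark distinguishes its own component from the rest of the
graph and distinguishes no two vertices outside that component. A set is
therefore locating exactly when it contains a locating set of every component
that has an edge, and omits at most one isolated vertex. At most $b$ components
have an edge, and we solve them separately.
\end{proof}

\begin{corollary}\label{cor:leaves}
For a connected graph with $n$ vertices and max leaf number $\ell$, the metric
dimension can be computed in time $O(n)+2^{O(\ell\log\ell)}$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} with Lemma~\ref{lem:leaves}.
\end{proof}

After the linear-time preprocessing, the only arithmetic we use is addition,
subtraction, comparison, and halving. Charging for these operations bit by bit
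would multiply the second term of each bound by $\log n$, so the corollaries
imply the bounds of~\cite{Epp} under that accounting as well.

\section{Conclusions}

Metric dimension is tractable in the max leaf number because a landmark's
position either cancels or doubles when two of its distances are compared. This
leaves only two-variable inequalities, and a bounded search tree handles those.

Theorem~\ref{thm:main} replaces $n$ by $s$ in the $n^{O(\beta)}$ time of
exhaustive search. Since $s\le n$, the lower bound of Hartung and
Nichterlein~\cite{HarNic}, which excludes time $n^{o(\beta)}$ unless
$\mathsf{FPT}=\mathsf{W}[1]$, suggests that the exponent has the right order.
Eppstein asked for an algorithm that is singly exponential in $\ell$, and
Corollary~\ref{cor:leaves} is within a logarithmic factor of this in the
exponent. Can that factor be removed? His other question, on parameterization
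by cyclomatic number, seems to need a further idea, because trees attached to
the branches can make the number of pieces arbitrarily large.

{\raggedright
\begin{thebibliography}{99}

\bibitem{Ben}
T.~Benoit.
Metric dimension is NP-complete on graphs of treewidth two.
arXiv:2610.21133, 2026.

\bibitem{Coo}
D.~C. Cooper.
Theorem proving in arithmetic without multiplication.
\emph{Machine Intelligence} 7:91--99, 1972.

\bibitem{Epp}
D.~Eppstein.
Metric dimension parameterized by max leaf number.
\emph{J. Graph Algorithms Appl.} 19(1):313--323, 2015. arXiv:1506.01749.

\bibitem{Fel}
M.~Fellows, D.~Lokshtanov, N.~Misra, M.~Mnich, F.~Rosamond, and S.~Saurabh.
The complexity ecology of parameters: an illustration using bounded max leaf
number.
\emph{Theory Comput. Syst.} 45(4):822--848, 2009.

\bibitem{HarMel}
F.~Harary and R.~A. Melter.
On the metric dimension of a graph.
\emph{Ars Combin.} 2:191--195, 1976.

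\bibitem{HarNic}
S.~Hartung and A.~Nichterlein.
On the parameterized and approximation hardness of metric dimension.
\emph{Proc. 28th IEEE Conf. Computational Complexity}, pp.~266--276, 2013.

\bibitem{Jaf}
J.~Jaffar, M.~J. Maher, P.~J. Stuckey, and R.~H.~C. Yap.
Beyond finite domains.
\emph{Principles and Practice of Constraint Programming}, LNCS 874,
pp.~86--94, 1994.

\bibitem{KleWes}
D.~J. Kleitman and D.~B. West.
Spanning trees with many leaves.
\emph{SIAM J. Discrete Math.} 4(1):99--106, 1991.

\bibitem{Len}
H.~W. Lenstra, Jr.
Integer programming with a fixed number of variables.
\emph{Math. Oper. Res.} 8(4):538--548, 1983.

\bibitem{LiPil}
S.~Li and M.~Pilipczuk.
Hardness of metric dimension in graphs of constant treewidth.
arXiv:2102.09791, 2021.

\bibitem{Sla}
P.~J. Slater.
Leaves of trees.
\emph{Congr. Numer.} 14:549--559, 1975.

\bibitem{Wei}
V.~Weispfenning.
The complexity of linear problems in fields.
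\emph{J. Symbolic Comput.} 5:3--27, 1988.

\end{thebibliography}}

\end{document}
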